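\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LH}{\mathrm{LH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\PAb}{\mathbf{PAb}}
\newcommand{\LCP}{\mathbf{LCPAb}}
\newcommand{\LCA}{\mathbf{LCAb}}
\newcommand{\PL}{\mathbf{proLiePAb}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Injective objects in left hearts]{Injective objects in the left hearts of categories of Polish abelian groups}
\author{Claude}
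\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupini proved that the left hearts of seven categories of locally compact Polish abelian groups have no nonzero injective objects. We show that local compactness can be dispensed with: the same holds for the category of all Polish abelian groups, for pro-Lie and for non-Archimedean Polish abelian groups, and for separable Banach and Fr\'echet spaces. We then classify the injective objects in the left heart of every category of locally compact Polish abelian groups that is closed under closed subgroups, quotients, and extensions. The classification includes injective objects that are not topological groups, and non-abelian categories whose left hearts have enough injectives. Finally, we show that second countability cannot be dispensed with, by determining the injective objects in the left heart of all locally compact abelian groups.
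\end{abstract}

\maketitle

\section{Introduction}

The homological study of locally compact abelian groups goes back to Moskowitz \cite{Mos}, who found the injective and projective groups, and to Fulp--Griffith \cite{FG}, who proved that $\Ext^2$ vanishes. Hoffmann--Spitzweck \cite{HS} placed these results in the setting of derived categories, and Casarosa--Codenotti--Lupini \cite{CCL} obtained analogues for pro-Lie and non-Archimedean Polish groups.

These categories are quasi-abelian rather than abelian. A quasi-abelian category $\A$ embeds in a canonical abelian category, its \emph{left heart} $\LH(\A)$; see Schneiders \cite{Sch}. For Banach spaces this is Waelbroeck's category of formal quotients \cite{Weg}. For the category $\PAb$ of Polish abelian groups, Lupini \cite{Lheart} identified it with the category of groups with a Polish cover. The left heart of the category $\LCA$ of all locally compact abelian groups has been studied by Braunling--Ren \cite{BR}.

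Injectivity in $\LH(\A)$ is much more restrictive than injectivity in $\A$, since morphisms must extend along all continuous injections, and not only along closed embeddings. Let $\LCP$ be the category of locally compact Polish abelian groups. The main theorem of \cite{L}, Theorem 6.1, states that $\LH(\A)$ has no nonzero injectives when $\A$ is $\LCP$ or one of six of its subcategories. These consist of the compactly generated groups, the groups of finite ranks, the Lie groups, the totally disconnected groups, the topological torsion groups, and the topological $p$-groups. That theorem also finds the injectives in the left heart of topological torsion groups of finite ranks, all of which turn out to be topological groups.

In this paper we extend that theorem in two directions. First, we remove local compactness. We prove that $\LH(\PAb)$ has no nonzero injectives. The same holds for every thick category of pro-Lie Polish abelian groups that contains $\Z$ and a compact group that is not torsion, and for several other categories (Theorem \ref{T:none}).

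Second, we replace the list of examples with a classification. We determine the injective objects of $\LH(\A)$ for every subcategory $\A$ of $\LCP$ that is closed under closed subgroups, quotients, and extensions (Theorem \ref{T:class}). The answer is not the one that the examples suggest, as injective objects need not be topological groups. For instance, let $\A$ consist of the duals of the totally disconnected groups. Then $\R/\Q$ is injective in $\LH(\A)$, and $\LH(\A)$ has enough injectives, although it lies between two hearts from \cite{L} that have none. We determine exactly when a nonzero injective exists, and for which non-abelian $\A$ there are enough injectives (Corollaries \ref{C:exist} and \ref{C:enough}).

We also show that the theorem fails without second countability. The injective objects of $\LH(\LCA)$ are the formal quotients of a torus by the same torus made discrete (Theorem \ref{T:big}).

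Several ideas are taken from \cite[Section 6]{L}. These are the use of countability of $\Ext$ to constrain compact open subgroups, the use of $\Ext(\T,X)=0$ to present $X$ as a quotient of a connected group, and the use of dense copies of $\Z^2$ and of sums of cyclic groups as tests for injectivity. The reduction to quotients by discrete groups also appears in \cite{BR}. The main additional tool is Banach's open mapping argument, which serves both to exclude injective objects and to construct them.

All groups are abelian and, except in Section \ref{S:big} and Theorem \ref{T:big}, all topological groups are Polish. Countable groups carry the discrete topology, even when they are given as subgroups of other groups. Section \ref{S:hearts} recalls what we need about left hearts. Section \ref{S:ext} collects facts about $\Ext$ and derives a test for injectivity. The main results are stated and proved in Section \ref{S:main}.

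\section{Left hearts and groups with a Polish cover}\label{S:hearts}

\subsection{Left hearts}

Let $\A$ be a full additive subcategory of $\PAb$ closed under kernels and cokernels. Then $\A$ is quasi-abelian. Its monics are the injective continuous homomorphisms, and a short exact sequence consists of a closed embedding and the corresponding open quotient map. We call $\A$ \emph{thick} if it is also closed under extensions. We call it a \emph{Serre subcategory} if it is thick and closed under closed subgroups, and hence under quotients by closed subgroups.

We use the following facts from \cite[Section 1.2]{Sch}, which hold for every quasi-abelian category. The abelian category $\LH(\A)$ contains $\A$ as a full subcategory closed under subobjects and extensions. The inclusion preserves kernels, preserves and reflects short exact sequences, and induces an equivalence of derived categories. Every object of $\LH(\A)$ is the cokernel $G/N$ of a monic $N\to G$ of $\A$.

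By \cite{Lheart}, the objects of $\LH(\PAb)$ can be regarded as actual quotient groups $G/N$, called \emph{groups with a Polish cover}. Here $N$ carries its own Polish topology, which may be finer than the one induced by $G$. The morphisms are the homomorphisms that have a Borel lift, and exactness is exactness of the underlying groups. In particular, a bijective morphism is an isomorphism. The object $G/N$ is a Polish group if and only if $N$ is closed in $G$. For thick $\A$, the category $\LH(\A)$ is the full subcategory of $\LH(\PAb)$ of objects isomorphic to some $G/N$ with $G,N\in\A$.

\subsection{Polish groups}

A Polish group is \emph{pro-Lie} if each zero neighborhood contains a closed subgroup with Lie quotient. These groups form a thick subcategory $\PL$ of $\PAb$, which contains $\LCP$ and is closed under closed subgroups and quotients \cite{CCL}. A Polish group is \emph{non-Archimedean} if its open subgroups form a basis at zero.

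We will use three times the following classical form of the open mapping theorem.

\begin{lemma}\label{L:open}
Let $f:N\to G$ be a continuous homomorphism of Polish groups with dense image. Suppose that $\overline{f(V)}$ is a zero neighborhood in $G$ for every zero neighborhood $V$ in $N$. Then $f$ is surjective.
\end{lemma}

\begin{proof}
Fix complete invariant metrics, and let $V_k$ be the ball of radius $2^{-k}$ in $N$. Given $g\in G$, choose $x_0\in N$ with $g-f(x_0)\in\overline{f(V_1)}$. For $k\geq1$, choose recursively $x_k\in V_k$ such that $g-f(x_0+\dots+x_k)$ belongs to $\overline{f(V_{k+1})}$ and is within $2^{-k}$ of zero. Then $g=f(\sum_kx_k)$.
\end{proof}

\subsection{Torsion groups}

We write $\Z(p^n)$ for the cyclic group of order $p^n$, $\Z(p^\infty)\subseteq\T$ for the Pr\"ufer group, and $E[p]$ for the kernel of multiplication by $p$ on $E$. For an infinite sequence $\pp=(p_k)$ of primes, with repetitions allowed, set
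\[
S_\pp:=\bigoplus_k\Z(p_k).
\]
For every countable group $E$ we have
\begin{equation}\label{E:S}
\Hom(S_\pp,E)\cong\prod_kE[p_k],\qquad \Ext(S_\pp,E)\cong\prod_kE/p_kE.
\end{equation}
A torsion group that contains no $S_\pp$ has finite socle. It is therefore a finite direct sum of finite cyclic groups and Pr\"ufer groups \cite[Theorem 25.1]{Fuchs}.

\section{Extensions of locally compact groups}\label{S:ext}

\subsection{Ext in the left heart}

We write $\Ext^n$ for the Yoneda groups of $\LH(\LCP)$, and $\Ext=\Ext^1$. On locally compact groups, $\Ext$ classifies topological extensions. The following facts are standard; see \cite{Mos,FG,HS} and \cite[Sections 2.7 and 4.1]{L}. Here $C,G\in\LCP$.
\begin{enumerate}
\item[(E1)] $\Ext^n(C,G)=0$ for $n\geq2$.
\item[(E2)] Tori are injective in $\LCP$. The group $\R$ and the countable free groups are projective in $\LH(\LCP)$.
\item[(E3)] Pontryagin duality gives $\Ext(C,G)\cong\Ext(G^\vee,C^\vee)$.
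\end{enumerate}
By (E1), $\Ext^2(C,-)$ vanishes on the left heart, so $\Ext(C,-)$ preserves epimorphisms. By (E2), for countable $H$ the groups $\Hom(H,X)$ and $\Ext(H,X)$ are those of the underlying abstract groups. The resolution $\Z\to\R$ of $\T$ gives $\Ext(\T,D)\cong D$ for countable $D$.

\begin{lemma}\label{L:ambient}
Let $\A$ be a thick subcategory of $\LCP$. An object $X$ of $\LH(\A)$ is injective if and only if $\Ext(Y,X)=0$ for all $Y\in\LH(\A)$.
\end{lemma}

\begin{proof}
It suffices to show that $\LH(\A)$ is closed under extensions in $\LH(\LCP)$. Consider an extension $0\to G/N\to Z\to B/B_0\to0$ with $G,N,B,B_0\in\A$. Since $\Ext(B,-)$ preserves epimorphisms, its pullback to $B$ is the pushout of an extension $E$ of $B$ by $G$. The resulting epimorphism $E\to Z$ has as kernel an extension $M$ of $B_0$ by $N$. Thus $Z\cong E/M$ with $E,M\in\A$.
\end{proof}

\subsection{Countability of Ext}

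Special cases of the next lemma, and part (1) of the one after it, can be found in \cite[Section 6.2]{L}.

\begin{lemma}\label{L:count}
If $K$ is compact and $D$ is countable, then $\Hom(K,D)$ and $\Ext(K,D)$ are countable.
\end{lemma}

\begin{proof}
A continuous homomorphism $K\to D$ factors through one of the countably many finite quotients of $K$ by open subgroups. This gives the first assertion.

Write $K^\vee$ as the union of an increasing sequence of finitely generated subgroups, and let $K_n\subseteq K$ be their annihilators. Given an extension $0\to D\to E\to K\to0$, choose a symmetric open zero neighborhood $W$ in $E$ with $(W+W+W)\cap D=0$. The projection maps $W$ homeomorphically onto a zero neighborhood of $K$, which contains some $K_n$. By the choice of $W$, the inverse map is additive on $K_n$. Thus the extension splits over $K_n$, and its class comes from $\Ext(K/K_n,D)$. This group is countable, because $K/K_n$ is a finite sum of circles and finite cyclic groups.
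\end{proof}

\begin{lemma}\label{L:structure}
Let $E$ be a countable group.
\begin{enumerate}
\item If $\Ext(E,\Z)$ is countable, then $E$ is the direct sum of a finite group and a free group.
\item If $E$ is torsion and $\Ext(E,E)$ is countable, then $E$ is the direct sum of a finite group and a divisible group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypothesis passes to subgroups, and to quotients by finitely generated subgroups. A torsion group $T$ satisfying it is finite, as $\Ext(T,\Z)\cong T^\vee$ is compact. So the torsion subgroup of $E$ is finite, and after dividing by it we can assume that $E$ is torsion-free. A subgroup of $E$ of finite rank is an extension of a torsion group by some $\Z^r$, and so it is finitely generated. By Pontryagin's criterion \cite[Theorem 19.1]{Fuchs}, $E$ is free.

(2) Write $E$ as the direct sum of a divisible group and a reduced group $R$. If $R$ is infinite, then it contains some $S_\pp$. Each $R/p_kR$ is nonzero, because the $p_k$-component of $R$ is nonzero and reduced. Hence $\Ext(S_\pp,R)$ is uncountable by \eqref{E:S}. But it is a quotient of $\Ext(E,E)$.
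\end{proof}

\subsection{A test for injectivity}

Suppose that $\A$ is a Serre subcategory of $\LCP$ with $\R\notin\A$. By the structure theorem for locally compact groups, each group in $\A$ has a compact open subgroup. Dividing $G$ and $N$ by a compact open subgroup of $N$, we can write any object $G/N$ of $\LH(\A)$ as the quotient of a group in $\A$ by a countable group in $\A$.

\begin{lemma}\label{L:test}
Let $\A$ be as above. An object $X$ of $\LH(\A)$ is injective if and only if the following hold:
\begin{enumerate}
\item $X$ is divisible;
\item $\Ext(K,X)=0$ for every compact $K\in\A$;
\item $\Hom(K,X)\to\Hom(H,X)$ is surjective whenever $K\in\A$ is compact and $H\in\A$ is a countable subgroup of $K$.
\end{enumerate}
Furthermore, if $X=G/N$ is injective, $N$ is countable, and $U$ is a compact open subgroup of $G$, then $\Ext(K,U)$ is countable for every compact $K\in\A$.
\end{lemma}

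\begin{proof}
Suppose that $X$ is injective. Then (3) is immediate, and (2) follows from Lemma \ref{L:ambient}. Fix a prime $p$. If $\Z(p)\in\A$, then $X/pX\cong\Ext(\Z(p),X)=0$. Otherwise, no group in $\A$ has $\Z(p)$ as a subquotient. Multiplication by $p$ is bijective on a countable group with no such subquotient, and by duality on a compact one. So it is bijective on all groups in $\A$, and again $pX=X$.

Conversely, assume (1)--(3). Let $Y=B/H$ with $B,H\in\A$ and $H$ countable, and let $K$ be a compact open subgroup of $B$. Consider the exact sequence
\[
0\to K/(K\cap H)\to Y\to B/(K+H)\to0.
\]
The functor $\Ext(-,X)$ vanishes on the first term by (2) and (3). It vanishes on the last term, which is countable, by (1). Hence $\Ext(Y,X)=0$.

For the last assertion, (2) shows that $\Ext(K,G)$ is a quotient of $\Ext(K,N)$. Now apply Lemma \ref{L:count} and the exact sequence
\[
\Hom(K,G/U)\to\Ext(K,U)\to\Ext(K,G).\qedhere
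\]
\end{proof}

\section{Injective objects in left hearts}\label{S:main}

\subsection{The main results}

We state the three theorems first, and prove them in the subsections that follow.

\begin{theorem}\label{T:none}
The category $\LH(\A)$ has no nonzero injective objects when $\A$ is any of the following:
\begin{enumerate}
\item the category $\PAb$ of all Polish abelian groups;
\item the category of non-Archimedean Polish abelian groups, or of those whose discrete quotients are all torsion groups, or all $p$-groups for a fixed prime $p$;
\item the category of separable real Banach spaces, or of separable real Fr\'echet spaces;
\item any thick subcategory of $\PL$ that contains $\Z$ and a compact group that is not torsion, and in particular $\PL$ itself.
\end{enumerate}
\end{theorem}

Every Serre subcategory $\A$ of $\LCP$ has exactly one of the following types:
\begin{itemize}
\item \emph{type I}: $\A$ contains $\Z$ and a compact group that is not torsion;
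\item \emph{type II}: $\T\notin\A$, and $\A$ is not of type I;
\item \emph{type III}: $\T\in\A$ and $\Z\notin\A$.
\end{itemize}
In types II and III we have $\R\notin\A$, so Lemma \ref{L:test} applies. We say that a sequence of primes $\pp$ is \emph{critical} for $\A$ if $S_\pp\in\A$ and $S_\pp$ admits an injective homomorphism into a compact group in $\A$. For $\sigma\leq\omega$ and finite $n\leq\sigma$, let $\pi_n:\T^\sigma\to\T^n$ be the projection onto the first $n$ coordinates.

\begin{theorem}\label{T:class}
Let $\A$ be a Serre subcategory of $\LCP$, and let $X\in\LH(\A)$.
\begin{enumerate}
\item[(I)] If $\A$ has type I, then $X$ is injective if and only if $X=0$.
\item[(II)] If $\A$ has type II, then $X$ is injective if and only if
\[
X\cong D\oplus\Q_{q_1}\oplus\dots\oplus\Q_{q_r}
\]
for a countable divisible group $D$ and primes $q_1,\dots,q_r$, $r\geq0$, not necessarily distinct, such that:
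\begin{enumerate}
\item[(i)] $\Z_{q_i}^{\,\omega}\notin\A$ for every $i$;
\item[(ii)] for every critical sequence $(p_k)$, we have $D[p_k]=0$ for all but finitely many $k$.
\end{enumerate}
\item[(III)] If $\A$ has type III, then $X$ is injective if and only if
\[
X\cong\T^\sigma/D
\]
for a torus $\T^\sigma\in\A$, $\sigma\leq\omega$, and a countable divisible torsion subgroup $D\in\A$ such that, for every finite $n\leq\sigma$:
\begin{enumerate}
\item[(a)] $\pi_n(D)\supseteq\Z(p^\infty)^n$ whenever $\Z(p^\infty)\in\A$;
\item[(b)] for every critical sequence $(p_k)$, we have $\pi_n(D[p_k])=\T^n[p_k]$ for all but finitely many $k$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem \ref{T:class} contains all the assertions about left hearts in \cite[Theorem 6.1]{L}. The first five categories listed there have type I. The topological torsion groups and the topological $p$-groups form categories of type II. For each prime $q$ that occurs in them, they contain $\Z_q^\omega$ and the constant sequence $q$ is critical, so $X=0$. The topological torsion groups of finite ranks also form a category of type II. For it (i) is automatic, and (ii) says that $D$ involves finitely many primes.

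For a topological group $G$, let $G_\dd$ be $G$ with the discrete topology. If $G$ is locally compact and not discrete, then $G_\dd\to G$ is a monic of $\LCA$ that is not an isomorphism. Thus its cokernel $G/G_\dd$ in $\LH(\LCA)$ is nonzero.

\begin{theorem}\label{T:big}
Up to isomorphism, the injective objects of $\LH(\LCA)$ are the objects $T/T_\dd$, where $T=\T^I$ for some set $I$.
\end{theorem}

We do not classify the injectives for arbitrary thick subcategories of $\LCP$. Without closure under closed subgroups other objects occur, such as $\R$ in the category of finite-dimensional vector groups. We also leave open whether Theorem \ref{T:none}(4) holds with $\PAb$ in place of $\PL$; see Remark \ref{R:sharp}.

\subsection{Injectives in the left heart of Polish groups}

The idea is that the sum of a summable series in $G$, taken modulo $N$, cannot be extended to a morphism on a group of sequences in which every moving bump tends to zero.

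\begin{proposition}\label{P:sum}
Let $\A$ be a full additive subcategory of $\PAb$ closed under kernels and cokernels, and let $X=G/N$ be injective in $\LH(\A)$, where $G,N\in\A$. Suppose that $\A$ contains a monic $j:L\to B$ and morphisms $\Sigma:L\to G$ and $\iota_k:G\to L$, $k\in\omega$, such that:
\begin{enumerate}
\item $\Sigma\iota_k=\mathrm{id}_G$ for all $k$;
\item the maps $\iota_k$ are equicontinuous at zero;
\item $j\iota_k(g)\to0$ in $B$ for all $g\in G$.
\end{enumerate}
Then $X=0$.
\end{proposition}

\begin{proof}
Let $q:G\to X$ be the quotient morphism. By injectivity there is $\varphi:B\to X$ with $\varphi j=q\Sigma$. Let $E$ be the pullback of $\varphi$ and $q$, with projections $\beta:E\to B$ and $\psi:E\to G$. As a subobject of $B\oplus G$, it belongs to $\A$. We obtain a short exact sequence of Polish groups
\[
0\to N\to E\xrightarrow{\ \beta\ }B\to0,
\]
and $\psi|_N$ is the inclusion of $N$ in $G$. In particular, $E$ induces on $N$ its own Polish topology. The universal property gives a continuous homomorphism $s:L\to E$ with $\beta s=j$ and $\psi s=\Sigma$.

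Fix $g\in G$. Since $\beta$ is open, by (3) there is a sequence $e_k\to0$ in $E$ with $\beta(e_k)=j\iota_k(g)$. Then
\[
n_k:=s\iota_k(g)-e_k\in N\qquad\text{and}\qquad\psi(n_k)=g-\psi(e_k)\to g.
\]
Hence $N$ is dense in $G$.

Let $V$ be a zero neighborhood in $N$. Choose a zero neighborhood $W$ in $E$ with $(W-W)\cap N\subseteq V$. By (2), there is a zero neighborhood $O$ in $G$ with $s\iota_k(O)\subseteq W$ for all $k$. If $g\in O$, then $n_k\in V$ for all large $k$. So $O$ is contained in the closure of $V$ in $G$. By Lemma \ref{L:open}, $N=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:none}(1)--(3)]
In each case $L\subseteq B$ will be groups of sequences in $G$. The map $j$ is the inclusion, $\iota_k$ is the inclusion of the $k$-th coordinate, and $\Sigma((g_k))=\sum_kg_k$. Unless stated otherwise, $B=G^\omega$.

(1) Fix a complete invariant metric $d$ on $G$. Let $L$ be the group of sequences with $\sum_kd(g_k,0)<\infty$. The metric $\sum_kd(g_k,h_k)$ on $L$ is invariant, complete, and separable. The map $\Sigma$ is $1$-Lipschitz, and each $\iota_k$ is an isometry.

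(2) Let $L$ be the group of null sequences, with the topology of uniform convergence. It is complete. For an open subgroup $U$ of $G$, the subgroup $L\cap U^\omega$ is open in $L$, with quotient $(G/U)^{(\omega)}$, and these subgroups form a basis at zero. Thus $L\in\A$, and also $G^\omega\in\A$. Null sequences in $G$ are summable, $\Sigma(L\cap U^\omega)\subseteq U$, and $\iota_k(U)\subseteq L\cap U^\omega$.

(3) For Banach spaces take $L=\ell^1(G)$ and $B=c_0(G)$. For a Fr\'echet space with defining seminorms $\|\cdot\|_n$, let $L$ be the Fr\'echet space of sequences on which all the seminorms $\sum_k\|g_k\|_n$ are finite.

In all cases the hypotheses of Proposition \ref{P:sum} hold.
\end{proof}

\subsection{Injectives in the left heart of pro-Lie groups}

The group $\ell^1(\R)$ is not pro-Lie, so a different argument is needed here. It turns out that a single monic detects all nonzero objects.

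\begin{proposition}\label{P:proLie}
Let $K$ be a compact group, and let $a,b\in K$ with $\Z a$ dense in $K$. Let $X=G/N$ with $G,N\in\PL$. If the map
\[
\Hom(K,X)\to X^2,\qquad\varphi\mapsto(\varphi(a),\varphi(b))
\]
is surjective, then $X=0$.
\end{proposition}

\begin{proof}
The surjectivity assumption passes to quotients of $X$. We proceed in three steps.

\emph{Step 1: $N$ is countable.} A Polish extension of $K$ by $N$ is locally compact, so we have an exact sequence
\[
\Hom(K,G)\to\Hom(K,X)\to\Ext(K,N).
\]
Its last term is countable by Lemma \ref{L:count}. Set
\[
\Gamma:=\{(\varphi(a),\varphi(b)):\varphi\in\Hom(K,G)\}.
\]
Then $\Gamma+N^2$, and hence $\Gamma$, has countable index in $G^2$. A continuous homomorphism that vanishes at $a$ is zero, so $\Gamma\cap(0\oplus G)=0$. Therefore $G$ is countable. Now $X$ is a countable discrete group, and we can take $G=X$ and $N=0$. For this presentation $\Gamma=G^2$, which forces $G=0$.

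\emph{Step 2: $N$ is a Lie group.} After dividing $G$ and $N$ by the maximal torus of $N$, we have $N=\R^m\oplus D$ with $D$ countable. The continuous characters of the pro-Lie group $G$ separate points, so their restrictions to $\R^m$ span its dual vector space. Choosing $m$ characters with linearly independent restrictions, we get a morphism $\chi:G\to\T^m$ whose restriction to $\R^m$ is surjective with discrete kernel. Then $G=\ker\chi+N$, and
\[
X\cong\ker\chi/(N\cap\ker\chi).
\]
The group $N\cap\ker\chi$ is countable, so Step 1 applies.

\emph{Step 3: the general case.} Let $V$ be a zero neighborhood in $N$. Choose a closed subgroup $M\subseteq V$ of $N$ such that $N/M$ is a Lie group, and let $\overline M$ be its closure in $G$. Step 2 applies to the quotient
\[
(G/\overline M)\big/\big(N/(N\cap\overline M)\big)
\]
of $X$, and gives $G=N+\overline M$. In particular, $N$ is dense in $G$. The addition map $N\oplus\overline M\to G$ is a continuous surjective homomorphism of Polish groups, so it is open. Thus $V+\overline M$ is a zero neighborhood in $G$, and it is contained in the closure of $V+V$. As $V$ was arbitrary, Lemma \ref{L:open} gives $N=G$.
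\end{proof}

\begin{proof}[Proof of Theorems \ref{T:none}(4) and \ref{T:class}(I)]
Let $a$ be an element of infinite order in a compact group $K_0\in\A$. The closure $K$ of $\Z a$ is the kernel of the cokernel of a morphism $\Z\to K_0$, so $K\in\A$. For $n\geq1$, the closed subgroup $\{x\in K:nx=0\}$ has infinite index, and so it is nowhere dense. The elements of $K$ with a positive multiple in $\Z a$ lie in countably many cosets of these subgroups. By the Baire category theorem, there is $b\in K$ such that $(m,n)\mapsto ma+nb$ is a monic $\Z^2\to K$. If $X$ is injective, every morphism $\Z^2\to X$ extends along it. Hence $X=0$ by Proposition \ref{P:proLie}.
\end{proof}

\begin{remark}\label{R:sharp}
Proposition \ref{P:proLie} fails for general Polish covers. Let $X=\T^\omega/c_0(\T)$, where $c_0(\T)$ is the Polish group of null sequences. For $a,b$ as in the last proof, the pairs $(\chi(a),\chi(b))$ with $\chi\in K^\vee$ are dense in $\T^2$. Given $x,y\in\T^\omega$, choose characters $\chi_k$ with $\chi_k(a)-x_k\to0$ and $\chi_k(b)-y_k\to0$. The sequence $(\chi_k)$ defines a morphism $K\to X$ that sends $a,b$ to the classes of $x,y$.
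\end{remark}

\subsection{Injectives in hearts of totally disconnected groups}

In this subsection $\A$ has type II. A nontrivial connected locally compact group has $\T$ as a quotient, so all groups in $\A$ are totally disconnected. A compact $K\in\A$ is thus profinite, and it is the product of its $p$-components $K_p$. Moreover, either all countable groups in $\A$ are torsion, or all compact groups in $\A$ are torsion.

\begin{lemma}\label{L:Qp}
Let $q$ be a prime with $\Z_q^\omega\notin\A$. Then $\Ext(K,\Q_q)=0$ for every compact $K\in\A$.
\end{lemma}

\begin{proof}
The countable $q$-group $K_q^\vee$ does not have $\Z(q^\infty)^{(\omega)}$ as a subquotient. So its divisible part has finite rank. An unbounded direct sum of cyclic $q$-groups maps onto every countable $q$-group. Hence a basic subgroup \cite[Sections 32--33]{Fuchs} of the reduced part is bounded. Being bounded and pure, it is a direct summand with divisible complement, so it is the whole reduced part. Dualizing,
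\[
K\cong\Z_q^n\oplus B\oplus\prod_{p\neq q}K_p,
\]
where $q^eB=0$ for some $e$.

Multiplication by $q^e$ on $\Ext(B,\Q_q)$ is both zero and invertible, so this group vanishes. An extension of $\Z_q$ by $\Q_q$ is a topological $q$-group, hence a topological $\Z_q$-module, and any lift of $1$ defines a splitting. An extension of $\prod_{p\neq q}K_p$ by $\Q_q$ is a topological torsion group with $q$-component $\Q_q$, and the $q$-component is a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}(II)]
Suppose that $X$ is injective. Write $X=G/N$ with $G,N\in\A$ and $N$ countable, and let $U$ be a compact open subgroup of $G$.

Only finitely many $U_p$ are nonzero. Otherwise $U^\vee$ contains $S_\pp$ for a sequence $\pp$ of distinct primes, and $K:=S_\pp^\vee\in\A$. Then $\Ext(K,U)\cong\Ext(U^\vee,S_\pp)$ maps onto the uncountable group $\Ext(S_\pp,S_\pp)$, contrary to Lemma \ref{L:test}.

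Since $X$ is divisible, $G=pG+N$ for every $p$. As $N$ and $pG/pU$ are countable, the compact group $U/pU$ is countable, and hence finite. Thus each $U_p$ is a finitely generated $\Z_p$-module. After shrinking $U$, we have $U=\Z_{q_1}\oplus\dots\oplus\Z_{q_r}$. This group is torsion-free, while one of $N$ and $U$ is torsion. So $N\cap U=0$. Hence $N$ is closed, and $X$ is a group in $\A$ with $U$ as an open subgroup.

By divisibility, the inclusion of $U$ in $X$ extends to a homomorphism from $Q:=\Q_{q_1}\oplus\dots\oplus\Q_{q_r}$ to $X$. It is continuous and open, because $U$ is open in both groups. It is injective, because each nonzero element of $Q$ has a nonzero multiple in $U$. An open divisible subgroup is a topological direct summand. Hence $X\cong D\oplus Q$ with $D$ countable and divisible, and each summand is injective.

Suppose that $\Z_q^\omega\in\A$. Then $\prod_n\Z(q^n)\in\A$. This group contains a copy of $\Z_q$, and it has no nonzero morphism to $\Q_q$ since its torsion subgroup is dense. So $\Q_q$ is not injective, which proves (i). If $\pp$ is critical and $S_\pp\subseteq K$ with $K\in\A$ compact, then the countable group $\Hom(K,D)$ maps onto $\Hom(S_\pp,D)$. By \eqref{E:S}, this proves (ii).

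Conversely, we check the conditions of Lemma \ref{L:test} for each summand. All the summands are divisible. Let $K\in\A$ be compact, and let $H\in\A$ be a countable subgroup of $K$. Then $H$ is torsion, so $\Hom(H,\Q_{q_i})=0$. Together with Lemma \ref{L:Qp}, this shows that $\Q_{q_i}$ is injective.

An extension $E$ of a profinite group by $D$ is totally disconnected, so it has an open subgroup $V$ with $V\cap D=0$. The discrete group $E/V$ retracts onto the divisible group $D$, so the extension splits. This gives condition (2) for $D$.

For condition (3), let $J=\{p:D[p]\neq0\}$. The projection of $K$ onto $K_J:=\prod_{p\in J}K_p$ maps $H$ onto $H_J:=\bigoplus_{p\in J}H_p$, and every homomorphism $H\to D$ factors through $H_J$. By (ii), $H_J$ contains no $S_\pp$. It contains no Pr\"ufer group, as $K$ is profinite. Hence $H_J$ is finite. Since $\Ext(K_J/H_J,D)=0$, every homomorphism $H_J\to D$ extends continuously to $K_J$. Composing with the projection gives the required extension to $K$.
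\end{proof}

\subsection{Injectives in hearts that contain the circle}

In this subsection $\A$ has type III, so all countable groups in $\A$ are torsion. By a \emph{test pair} we mean a compact group $K\in\A$ together with a countable subgroup $H\in\A$.

Given a test pair and a countable subgroup $D$ of $\T^\sigma$, consider the homomorphism
\[
\Phi:\Hom(K,\T^\sigma)\oplus\Hom(H,D)\to\Hom(H,\T^\sigma),\qquad(\varphi,\theta)\mapsto\varphi|_H+\theta.
\]
We give $\Hom(K,\T^\sigma)=(K^\vee)^\sigma$ and $\Hom(H,D)\subseteq D^H$ the product topologies, with $K^\vee$ and $D$ discrete. The target is the compact group $(H^\vee)^\sigma$. Thus $\Phi$ is a continuous homomorphism of Polish groups. For finite $n\leq\sigma$, set
\[
I_n(H):=\{\pi_n\theta:\theta\in\Hom(H,D)\}\subseteq\Hom(H,\T^n).
\]

\begin{lemma}\label{L:In}
Suppose that $D\subseteq\T^\sigma$ is a countable divisible torsion group satisfying \textup{(a)} and \textup{(b)} of Theorem \ref{T:class}. Then $I_n(H)$ is open in $\Hom(H,\T^n)$ for every test pair $H\subseteq K$ and every finite $n\leq\sigma$.
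\end{lemma}

\begin{proof}
Call a prime $p$ good if $\pi_n(D[p])=\T^n[p]$. For such $p$, choose a subgroup of $D[p]$ that $\pi_n$ maps isomorphically onto $\T^n[p]$. Then $\pi_n$ maps a divisible hull of this subgroup in $D$ isomorphically onto $\Z(p^\infty)^n$. Write $H=H'\oplus H''$, where $H'$ is the sum of the components of $H$ at the good primes and $H''$ is the sum of the others. We have just shown that every homomorphism $H'\to\T^n$ lifts to $D$.

By (b), $H''$ contains no $S_\pp$. So it is a finite sum of finite cyclic groups and Pr\"ufer groups. Suppose that $\Z(p^\infty)$ is one of these summands. Then it belongs to $\A$, and $\pi_n(D_p)=\Z(p^\infty)^n$ by (a). The group $D_p$ is an increasing union of divisible subgroups of finite rank. Their images are divisible of rank at most $n$, so one of them already maps onto $\Z(p^\infty)^n$. This surjection is given by a matrix of rank $n$ over $\Z_p$, which has a right inverse up to a power of $p$. Thus there are $e\geq0$ and $\tau:\Z(p^\infty)^n\to D$ with $\pi_n\tau=p^e\,\mathrm{id}$.

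It follows that, for some $m\geq1$,
\[
I_n(H)\supseteq\Hom(H',\T^n)\oplus m\,\Hom(H'',\T^n).
\]
The right-hand side is open, since $\Hom(H'',\T^n)$ is a finite sum of finite groups and groups $\Z_p$.
\end{proof}

\begin{lemma}\label{L:Phi}
Under the hypotheses of Lemma \ref{L:In}, the map $\Phi$ is surjective for every test pair.
\end{lemma}

\begin{proof}
Since $H\to K$ is injective, $K^\vee\to H^\vee$ has dense image. Hence $\Phi$ has dense image. A basis of zero neighborhoods in its domain consists of the subgroups
\[
V=\{\varphi:\pi_n\varphi=0\}\oplus\Hom(H/H_0,D),
\]
where $n\leq\sigma$ is finite and $H_0$ is a finite subgroup of $H$. By density in the coordinates after the first $n$, the subgroup $\overline{\Phi(V)}$ contains every $f:H\to\T^\sigma$ with $\pi_nf=0$. It therefore contains every $f$ with $\pi_nf\in I_n(H/H_0)$.

Apply Lemma \ref{L:In} to the test pair $H/H_0\subseteq K/H_0$. It shows that $I_n(H/H_0)$ is open in $\Hom(H/H_0,\T^n)$, which in turn is open in $\Hom(H,\T^n)$. So $\overline{\Phi(V)}$ is open, and Lemma \ref{L:open} applies.
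\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}(III)]
Suppose that $X=\T^\sigma/D$ is as in the statement. It is divisible, and $\Ext(K,X)$ is a quotient of $\Ext(K,\T^\sigma)=0$ for every compact $K$. Let $H\subseteq K$ be a test pair. Since $D$ is divisible, any morphism $H\to X$ lifts to $\T^\sigma$. By Lemma \ref{L:Phi}, the lift has the form $\varphi|_H+\theta$, and then $\varphi$ induces an extension $K\to X$. Thus $X$ is injective by Lemma \ref{L:test}.

Conversely, suppose that $X$ is injective. Write $X=G/N$ with $G,N\in\A$ and $N$ countable, and let $U$ be a compact open subgroup of $G$. By Lemma \ref{L:test}, the group $\Ext(U^\vee,\Z)\cong\Ext(\T,U)$ is countable. By Lemma \ref{L:structure}(1), we can shrink $U$ so that it is a torus. The countable quotient $C=G/(U+N)$ of $X$ satisfies $C\cong\Ext(\T,C)=0$, since $\Ext(\T,X)=0$. Hence $X\cong U/D$, where $D:=U\cap N$ is a countable torsion group in $\A$.

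Next we arrange that $D$ is divisible. In the composition
\[
\Hom(U,X)\to\Hom(D,X)\to\Ext(D,D),
\]
the first map is surjective because $X$ is injective. The second is surjective because $\Ext(D,U)=0$. By naturality of the connecting map, the composition factors through $\Ext(U,D)$, which is countable by Lemma \ref{L:count}. By Lemma \ref{L:structure}(2), $D$ is the direct sum of a divisible group and a finite group $F$. The group $U/F$ is a torus, since its dual is a subgroup of a free group. After dividing $U$ and $D$ by $F$, we have $X\cong\T^\sigma/D$ with $D$ divisible.

Let $H\subseteq K$ be a test pair. By Lemma \ref{L:count}, the image of $\Hom(K,\T^\sigma)$ has countable index in $\Hom(K,X)$. By injectivity, its image in $\Hom(H,X)$ also has countable index. The kernel of $\Hom(H,\T^\sigma)\to\Hom(H,X)$ is $\Hom(H,D)$, so the image of $\Phi$ has countable index. Now compose with $\pi_n$. Since $\Hom(K,\T^n)$ is countable, we conclude that $I_n(H)$ has countable index in $\Hom(H,\T^n)$.

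If $\Z(p^\infty)\in\A$, take $H=\Z(p^\infty)$ and $K=\T$. If (a) fails, then the $p$-component of $\pi_n(D)$ is divisible of rank less than $n$. Then $I_n(H)$ lies in a $\Z_p$-submodule of rank less than $n$ of $\Hom(H,\T^n)=\Z_p^n$, and has uncountable index. This proves (a). If $\pp$ is critical, take $H=S_\pp$. Then
\[
\Hom(H,\T^n)/I_n(H)\cong\prod_k\T^n[p_k]/\pi_n(D[p_k]).
\]
As this product is countable, all but finitely many of its factors vanish. This proves (b).
\end{proof}

\subsection{Nonzero injectives and enough injectives}

For a set $P$ of primes, a \emph{$P$-group} is a torsion group whose $p$-components vanish for $p\notin P$. Set $D_P:=\bigoplus_{p\in P}\Z(p^\infty)\subseteq\T$.

\begin{corollary}\label{C:exist}
Let $\A$ be a Serre subcategory of $\LCP$, and let $P=\{p:\Z(p^\infty)\in\A\}$. Then $\LH(\A)$ has a nonzero injective object if and only if one of the following holds:
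\begin{enumerate}
\item $\A$ has type II and contains $\Q$;
\item $\A$ has type II and, for some $p$, contains $\Q_p$ but not $\Z_p^\omega$;
\item $\A$ has type II and, for some $p\in P$, does not contain both $\Z(p)^\omega$ and $\Z(p)^{(\omega)}$;
\item $\A$ has type III, $D_P\in\A$, and every critical sequence is eventually in $P$.
\end{enumerate}
In these cases $\Q$, $\Q_p$, $\Z(p^\infty)$, and $\T/D_P$, respectively, are injective.
\end{corollary}

\begin{proof}
In type II, a nonzero injective has a direct summand $\Q$, $\Q_p$, or $\Z(p^\infty)$. The last of these satisfies (ii) exactly when the constant sequence $p$ is not critical. The closure of a copy of $\Z(p)^{(\omega)}$ in a compact group is isomorphic to $\Z(p)^\omega$. So that sequence is critical exactly when both of these groups belong to $\A$.

In type III, let $\T^\sigma/D$ be a nonzero injective as in Theorem \ref{T:class}. Then $\sigma\geq1$ and $D$ is a $P$-group. By (a), $D_P=\pi_1(D)\in\A$. By (b), critical sequences are eventually in $P$. Conversely, under (4) the object $\T/D_P$ satisfies (a) and (b).
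\end{proof}

Let $\mathbf{E}_P$ be the category of groups $G\in\LCP$ that have a compact open subgroup $U$ such that $G/U$ is a $P$-group. Their duals are the totally disconnected groups whose sufficiently small compact open subgroups are inverse limits of finite $P$-groups. This property passes to closed subgroups, quotients, and extensions. Hence $\mathbf{E}_P$ is a Serre subcategory, of type III. It is not abelian if $P$ contains a prime $p$, because $\Z(p^\infty)$ is dense in $\T$.

\begin{corollary}\label{C:enough}
Let $\A$ be a Serre subcategory of $\LCP$ that is not an abelian category. The following assertions are equivalent:
\begin{enumerate}
\item $\LH(\A)$ has enough injectives;
\item $\A=\mathbf{E}_P$ for a nonempty set $P$ of primes.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2) If all injectives belonged to $\A$, then so would all their subobjects, and $\A$ would be abelian. So $\A$ has type III, and $P:=\{p:\Z(p^\infty)\in\A\}$ is nonempty. Fix $p\in P$, and embed $\Z(p)$ in an injective $\T^\sigma/D$ as in Theorem \ref{T:class}. If $\sigma$ were finite, then by (a) this quotient would have no element of order $p$, as $D$ is torsion. Thus $\T^\omega\in\A$, and $\A$ contains all compact groups. By (a), $D_q$ has infinite rank for all $q\in P$, so every countable $P$-group embeds in $D$. Hence $\mathbf{E}_P\subseteq\A$.

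Let $H\in\A$ be countable. It has an injective homomorphism into $\T^\omega$. By Corollary \ref{C:exist}, the group $\bigoplus_{q\notin P}H_q$ contains no $S_\pp$. It contains no Pr\"ufer group either, so it is finite. It follows that $\A\subseteq\mathbf{E}_P$.

(2)$\Rightarrow$(1) Write an object of $\LH(\mathbf{E}_P)$ as $B/H$ with $H$ countable. After dividing by a finite group, we can assume that $H$ is a $P$-group. After pushing out along the inclusion of $H$ in its divisible hull, we can also assume that $H$ is divisible. A sequence of characters that separates the points of $B$ gives a monic $B\to\T^\omega$, and hence a monic $B/H\to\T^\omega/H$.

Let $\Delta:\T^\omega\to(\T^\omega)^\omega=\T^{\omega\times\omega}$ be the diagonal map, and set
\[
D:=\Delta(H)+D_P^{(\omega\times\omega)}.
\]
This is a countable divisible $P$-group. It satisfies (a) and (b) because it contains $D_P^{(\omega\times\omega)}$. Indeed, $\Z(p^\infty)\in\mathbf{E}_P$ only for $p\in P$, and critical sequences for $\mathbf{E}_P$ are eventually in $P$. So $\T^{\omega\times\omega}/D$ is injective. No nonzero diagonal element has finite support, so $\Delta^{-1}(D)=H$. Thus $\Delta$ induces a monic $\T^\omega/H\to\T^{\omega\times\omega}/D$.
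\end{proof}

When $P$ is the set of all primes, $\mathbf{E}_P$ consists of the duals of the totally disconnected groups, and $\T/D_P\cong\R/\Q$. This is the example mentioned in the introduction.

\subsection{Injectives without second countability}\label{S:big}

We now work in $\LH(\LCA)$, where exactness is no longer detected by the underlying groups. The vanishing of $\Ext^2$ on $\LCA$ and the injectivity of tori in $\LCA$ remain valid \cite{FG,HS,Mos}. We need three observations.

First, every object has the form $G/D$ with $D$ discrete; compare \cite{BR}. Indeed, given $G/N$, we can divide by a compact subgroup of $N$ so that $N$ becomes the sum of $\R^m$ and a discrete group. Choose $\chi:G\to\T^m$ as in Step 2 of Proposition \ref{P:proLie}. Both $\chi$ and $\chi|_N$ are open surjections, and $\ker(\chi|_N)$ is discrete. The snake lemma gives $G/N\cong\ker\chi/\ker(\chi|_N)$.

Second, an extension of $\T^J$ by a discrete group splits over $\T^{J_0}$ for some cofinite $J_0\subseteq J$. This is proved as in Lemma \ref{L:count}, since every zero neighborhood of $\T^J$ contains such a subtorus.

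Third, by the snake lemma, $G/G_\dd$ does not change when $G$ is replaced by an open subgroup, or by its quotient by a closed discrete subgroup.

\begin{proof}[Proof of Theorem \ref{T:big}]
Let $X=T/T_\dd$ for a torus $T$, and consider an object $B/H$ with $H$ discrete. The map $\Hom(H,T_\dd)\to\Hom(H,T)$ is bijective and $\Ext(H,T_\dd)=0$. So $\Hom(H,X)=0$. We also have $\Ext(B,X)=0$, because $\Ext(B,T)=0$ and $\Ext^2(B,T_\dd)=0$. Hence $\Ext(B/H,X)=0$, and $X$ is injective.

Conversely, let $X=G/D$ be injective, with $D$ discrete. Choose an infinite cardinal $\lambda$ with $\lambda\geq|D|$ and $\lambda\geq|G^\vee|$, and let $K=\T^\lambda$. By duality, $|\Hom(K,G)|\leq2^\lambda$. By the second observation, $|\Ext(K,D)|\leq\lambda$. Hence $|\Hom(K,X)|\leq2^\lambda$. On the other hand, $K_\dd$ contains a copy of $\Q^\lambda$, and so a free group $F$ of rank $2^\lambda$. By injectivity, $\Hom(K,X)$ maps onto
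\[
\Hom(F,X)\cong(G_\dd/D)^{2^\lambda}.
\]
This forces $D=G_\dd$.

The group $G$ has an open subgroup of the form $\R^n\oplus U$ with $U$ compact. By the third observation we can replace $G$ by $\T^n\oplus U$, and so assume that $G$ is compact. The dual of a free resolution of $G^\vee$ is an extension
\[
0\to G\to\T^I\to\T^J\to0.
\]
Since $\Ext(\T^J,X)=0$, its class comes from $\Ext(\T^J,G_\dd)$. So it splits over $\T^{J_0}$ for some cofinite $J_0\subseteq J$. The preimage of $\T^{J_0}$ in $\T^I$ is then isomorphic to $G\oplus\T^{J_0}$. Its dual is the quotient of $\Z^{(I)}$ by a finitely generated subgroup, so it is the direct sum of a finite group and a free group. The same is true of its subgroup $G^\vee$. Thus $G$ has an open subgroup $T$ that is a torus, and $X\cong T/T_\dd$.
\end{proof}

\end{document}
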